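\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\PKber}{\mathsf{P}^1_K}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hmet}{h_{\mathrm{met}}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\Pmet}{P_{\mathrm{met}}}
\newcommand{\df}{\coloneqq}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

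\title{Transcendental entropies of $p$-adic polynomials with rational coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the arithmetic nature of entropy in non-\textsc{Archimedean} dynamics.
For each prime~$p$, it exhibits a polynomial with coefficients in~$\Q$ whose topological entropy on the \textsc{Berkovich} line over~$\C_p$ is the logarithm of a transcendental number, and a second one for which the entropy of the equilibrium measure has this property.
Both examples persist under perturbation.
\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field~$K$ and a nontrivial ultrametric norm~$|\cdot|$ making it complete.
A rational map~$R$ over~$K$ of degree at least two acts continuously on the \textsc{Berkovich} projective line~$\PKber$.
This space is compact, so~$R$ has a \emph{topological entropy}~$\htop(R)$.
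The map~$R$ also preserves a canonical probability measure~$\rho_R$ supported on its \textsc{Julia} set~$J_R$, the \emph{equilibrium measure}.
The entropy of~$\rho_R$ is the \emph{metric entropy}~$\hmet(R)$.
The texts~\cite{BR10,Ben19,FRL10} and~\S\ref{s:preliminaries} contain the necessary background.

In the absence of wild ramification, the situation is rigid.
\textsc{Favre} and \textsc{Rivera-Letelier} proved that the topological entropy of a tame rational map is the logarithm of an integer~\cite{FRL25}.
This applies to every rational map when the residue characteristic of~$K$ is zero.
With wild ramification other values occur: \textsc{Bajpai}, \textsc{Benedetto}, \textsc{Chen}, \textsc{Kim}, \textsc{Marschall}, \textsc{Onul}, and \textsc{Xiao} found a rational map over~$\C_3$ whose topological entropy is the logarithm of a cubic algebraic integer~\cite{Baj17}.

These results do not decide whether the entropies of a $p$-adic rational map defined over a number field are logarithms of algebraic numbers.
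There are only countably many such maps, so no deformation or cardinality argument can produce a counterexample.
The two theorems below answer the question in the negative, for both entropies and every prime, already for polynomials over~$\Q$.

\begin{theoalph}[Transcendental Topological Entropy]
\label{t:topological}
For every prime~$p$, there is a polynomial~$P$ with coefficients in~$\Q$ such that, for its action on the \textsc{Berkovich} projective line over~$\C_p$, the number~$\exp(\htop(P))$ is transcendental.
Moreover, over every~$K$ of positive residue characteristic there is a nonempty open set of polynomials of a fixed degree on which~$\exp(\htop)$ is constant and transcendental.
\end{theoalph}

By the result on tame maps, the hypothesis on the residue characteristic is necessary.
The \textsc{Julia} sets of these polynomials contain no point of~$K$, so the phenomenon is not caused by a critical point in the \textsc{Julia} set.
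The metric entropy behaves in the same way.

\begin{theoalph}[Transcendental Metric Entropy]
\label{t:metric}
For every prime~$p$, there is a polynomial~$P$ with coefficients in~$\Q$ such that, for its action on the \textsc{Berkovich} projective line over~$\C_p$,
\[
\exp(\hmet(P)) = 2 p^{3(3 + \sqrt{5})/2}.
\]
This number is transcendental.
Moreover, over every~$K$ of residue characteristic~$p$ the same equality holds on a nonempty open set of polynomials of a fixed degree.
\end{theoalph}

When~$K$ has characteristic~$p$, both open sets contain a polynomial defined over a global field~$\F_p(\varpi)$.
No attempt is made to minimize the degrees.

For a complex rational map of degree~$d$, both entropies are equal to~$\log d$ by the work of \textsc{Gromov}~\cite{Gro03} and \textsc{Lyubich}~\cite{Lyu83}.
Transcendence appears in dimension two.
\textsc{Bell}, \textsc{Diller}, and \textsc{Jonsson} constructed a rational self-map of the plane with transcendental dynamical degree~\cite{BDJ20}.
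\textsc{Diller} and \textsc{Roeder} identified complex surface maps whose topological entropy is the logarithm of a transcendental number~\cite{DR25}.

\textsc{Favre} and \textsc{Rivera-Letelier} began the study of non-\textsc{Archimedean} entropy in~\cite{FRL10}, where they showed that the metric entropy, the topological entropy, and the logarithm of the degree can be pairwise distinct.
The last two agree with the first when the \textsc{Lyapunov} exponent is positive~\cite{FRL25}.
\textsc{Favre}, \textsc{Truong}, and \textsc{Xie} bounded the topological entropy in terms of the dynamical degrees in every dimension~\cite{FTX22}.
In the example of~\cite{Baj17}, the metric entropy is a rational combination of~$\log 2$ and~$\log 3$.
\textsc{Hsia}, \textsc{Nie}, and \textsc{Wu} considered the classical \textsc{Julia} set of a subhyperbolic map over a discretely valued field of characteristic zero.
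When this set is compact, they proved that its entropy is the logarithm of a weak \textsc{Perron} number~\cite{HNW25}.

The key idea is borrowed from \textsc{Rivera-Letelier}'s work on irrational \textsc{Fatou} components~\cite{Riv25}.
For the polynomials of \textsc{Benedetto}~\cite{Ben02}, he computes exactly the diameter of a ball whose orbit visits the wild ramification locus infinitely often.
He selects the itinerary so that terms cancel, and obtains in particular an aperiodic itinerary with a rational diameter.
Here this idea is applied to entropy.
Under a wildly ramified branch, the preimage of a ball is a single ball or several, according to whether its diameter is above or below a threshold.
For a map over~$\Q$, the logarithm of the threshold is a rational multiple of~$\log p$, which suggests that the number of iterated preimages obeys a finite recursion.
Cancellations allow such a threshold to be the exact diameter attached to a lacunary itinerary.
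That itinerary then acts like a kneading sequence in the theory of \textsc{Milnor} and \textsc{Thurston}~\cite{MT88}.
As in~\cite{BDJ20}, the growth rate solves an equation given by a power series, to which a transcendence theorem applies.

\subsection{Strategy and organization}
The Main Theorem, stated in~\S\ref{s:main}, computes the entropies of two explicit polynomials and of their perturbations.
Theorems~\ref{t:topological} and~\ref{t:metric} follow from it by the theorems of \textsc{Mahler} and of \textsc{Gelfond} and \textsc{Schneider}, respectively.

In~\S\ref{s:preliminaries}, both entropies are expressed in terms of the iterated preimages of the unit ball, and the preimages of a ball under two kinds of local models are determined.
The rest of the proof has two parts.
The first, in~\S\ref{s:realization}, shows that the two polynomials are assembled from these models (Proposition~\ref{p:realization}).
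\textsc{Eisenstein} polynomials supply the fractional valuations that are needed while keeping the coefficients rational.
The second, in~\S\ref{s:computing}, computes the diameters of the iterated preimages.
For the first polynomial, the outcome is a lacunary rule for comparing them with the threshold (Proposition~\ref{p:comparison}).
For the second, the logarithms of the diameters follow a reflected random walk.

\section{Main Theorem}
\label{s:main}
This section introduces the two polynomials, states their entropies, and deduces Theorems~\ref{t:topological} and~\ref{t:metric}.

From now on, the residue characteristic~$p$ of~$K$ is positive.
Let~$\cO$ be the closed unit ball of~$K$ and~$\fm$ its maximal ideal.
If~$K$ has characteristic zero, put $\varpi \df p$.
Otherwise, let~$\varpi$ be any nonzero element of~$\fm$.
In both cases, $p$ belongs to~$\varpi\cO$.
Put
\[
Q \df p^3, \quad a \df 1 + Q + Q^2 + Q^3 + Q^4, \quad \text{and} \quad \ell \df Q^4 - Q^3 + Q^2 - Q + 1,
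\]
and note that $Q \ge 8$.
The first polynomial is
\begin{equation}
\label{eq:Ptop}
\Ptop(z) \df \varpi^{-a} \left( z^{Q^5} + \varpi^{Q^3 + Q} z^{Q\ell} \right) (z^p - z + 1)^{Q^6} S(z - 1),
\end{equation}
where
\[
V(z) \df z^{Q^8} + \varpi z^{Q^6 + 1} + \varpi
\quad \text{and} \quad
S(z) \df V(z)^{Q^4} + \varpi^{Q^4 + Q^3} z^{Q^2} V(z)^{Q^2}.
\]
The second is
\begin{equation}
\label{eq:Pmet}
\Pmet(z) \df \varpi^{-(Q + 2)} T_0(z) T_1(z - 1),
\end{equation}
where $W(z) \df z^{Q^2} + \varpi z + \varpi$,
\[
T_0(z) \df W(z)^Q + \varpi^Q z^{Q^2 - 2Q} W(z),
\quad \text{and} \quad
T_1(z) \df W(z)^Q + \varpi^{Q + 1} z^{4Q} W(z).
\]
Their degrees are $Q^5 + pQ^6 + Q^{12}$ and~$2Q^3$.
In characteristic zero, their coefficients are rational numbers.
For~$P$ equal to either of them, the set
\[
\cN(P) \df \{ P + \varpi E : E \in \cO[z], \ \deg E \le \deg P \}
\]
is an open neighborhood of~$P$ in the space of polynomials of degree~$\deg P$.

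For a real number~$x$ in $(0, 1/(Q^4 + p))$, put
\begin{equation}
\label{eq:XYG}
X \df Q^4 x, \quad Y \df px, \quad G \df \frac{1}{1 - X - Y}, \quad C \df \frac{X^2 + YG}{1 - X} - XYG,
\end{equation}
\begin{equation}
\label{eq:Psi}
\Lambda \df \sum_{k = 0}^{+\infty} Y^k X^{(4^{k + 1} + 24k + 23)/9},
\quad \text{and} \quad
\Psi(x) \df Q^8 x \left( G + (Q^2 - 1)(XG - C\Lambda) \right).
\end{equation}

\begin{maintheo}
The following properties hold.
\begin{enumerate}
\item
The equation $\Psi(x) = 1$ has a unique solution~$x_0$ in $(0, 1/(Q^4 + p))$.
Every~$f$ in~$\cN(\Ptop)$ satisfies $\htop(f) = -\log x_0$, and its \textsc{Julia} set is disjoint from~$K$.
\item
Every~$f$ in~$\cN(\Pmet)$ satisfies $\hmet(f) = \log 2 + \frac{3 + \sqrt{5}}{2} \log Q$.
\end{enumerate}
\end{maintheo}

The \textsc{Gelfond}--\textsc{Schneider} theorem asserts that~$\alpha^\beta$ is transcendental when~$\alpha$ is algebraic and different from~$0$ and~$1$, and~$\beta$ is algebraic and irrational~\cite{Bak75}.
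So item~$2$ yields Theorem~\ref{t:metric}.
For Theorem~\ref{t:topological}, the following classical fact is needed.

\begin{lemm}
\label{l:Mahler}
Let~$\gamma$ and~$\zeta$ be nonzero algebraic complex numbers, with~$\zeta$ in the open unit disk.
Then $\sum_{k = 0}^{+\infty} \gamma^k \zeta^{4^k}$ is transcendental.
\end{lemm}

\begin{proof}
\textsc{Mahler}'s theorem~\cite{Mah29}, \cite[Theorem~1.2]{Nis96}, contains the following statement.
Let~$\Phi$ be a power series with coefficients in a number field that converges on the open unit disk and is transcendental over~$\C(z)$.
Suppose $\Phi(z^4) = A(z)\Phi(z) + B(z)$, for polynomials~$A$ and~$B$ with algebraic coefficients.
Then~$\Phi(\zeta)$ is transcendental for every nonzero algebraic~$\zeta$ in the open unit disk such that $A(\zeta^{4^k}) \neq 0$ for all $k \ge 0$.

The series $\Phi(z) \df \sum_{k = 0}^{+\infty} \gamma^k z^{4^k}$ has radius of convergence~$1$ and satisfies $\Phi(z^4) = \gamma^{-1}(\Phi(z) - z)$.
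By \textsc{Hadamard}'s gap theorem, the unit circle is its natural boundary.
It is therefore transcendental over~$\C(z)$, and the statement applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:topological} supposing the Main Theorem]
It is enough to show that~$x_0$ is transcendental.
Suppose it were algebraic.
Then the values of $X$, $Y$, $G$, and~$C$ at~$x_0$ would be algebraic.
They are positive, in the case of~$C$ because $1/(1 - X) > X$.
The equation $\Psi(x_0) = 1$ would thus force~$\Lambda$ to be algebraic.
However,
\[
\Lambda = X^{23/9} \sum_{k = 0}^{+\infty} \left( Y X^{8/3} \right)^k \left( X^{4/9} \right)^{4^k}
\]
and $0 < X < 1$, so this contradicts Lemma~\ref{l:Mahler}.
\end{proof}

\section{Preliminaries}
\label{s:preliminaries}
Put $v(z) \df \log|z| / \log|\varpi|$, so that $v(\varpi) = 1$ and $v(p) \ge 1$.
The group~$v(K^\times)$ is a $\Q$-vector space containing~$\Q$.
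For~$z$ in~$K$ and~$t$ in~$v(K^\times)$, the set
\[
B(z, t) \df \{ z' \in K : v(z' - z) \ge t \}
\]
is a \emph{ball of depth~$t$}.
Its diameter is~$|\varpi|^t$.
A \emph{chart} of this ball is a map $u \mapsto z + \lambda u$ with $v(\lambda) = t$.

Let~$F$ be a nonconstant polynomial, and write $F(z + x) = \sum_k F_k x^k$.
Then~$F$ maps~$B(z, s)$ onto the ball centered at~$F(z)$ of depth
\begin{equation}
\label{eq:image}
\min_{k \ge 1} \left( v(F_k) + ks \right).
\end{equation}
The degree of~$F$ on~$B(z, s)$ is the largest~$k$ attaining the minimum.
The preimage of a ball~$B$ is a finite disjoint union of balls, called the \emph{preimages of~$B$}.
Each of them is mapped onto~$B$, and their degrees add up to~$\deg F$.
These facts can be found in~\cite[Chapter~3]{Ben19}.

Let~$f$ be a polynomial of degree $d \ge 2$ satisfying $f^{-1}(\cO) \subseteq \cO$.
A \emph{piece of level~$n$} is a preimage of~$\cO$ by~$f^n$.
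For such a piece~$B$, denote by~$d(B)$ the degree of~$f^n$ on~$B$.

\begin{lemm}
\label{l:entropy}
Let~$N_n$ be the number of pieces of level~$n$.
Then
\[
\htop(f) = \lim_{n \to +\infty} \frac{1}{n} \log N_n
\quad \text{and} \quad
\hmet(f) = \log d - \lim_{n \to +\infty} \frac{1}{n} \sum_{B} \frac{d(B)}{d^n} \log d(B),
\]
where the sum runs over the pieces of level~$n$.
\end{lemm}

\begin{proof}
By~\cite[Th\'eor\`emes~A and~C]{FRL10}, the measure~$\rho_f$ is supported on~$J_f$ and satisfies $f^*\rho_f = d\rho_f$, and $\htop(f) = \htop(f|_{J_f})$.

For a piece~$B$, let~$\mathsf{B}$ be the corresponding closed ball of~$\PKber$.
Since $|f(z)| \ge |z|^d$ outside~$\cO$, the filled \textsc{Julia} set is the set of points that lie in such a ball at every level, and~$J_f$ is its boundary.
For each~$n$, the sets $\mathsf{B} \cap J_f$ with~$B$ of level~$n$ form a partition~$\cP_n$ of~$J_f$ into open and closed sets, each mapped onto~$J_f$ by~$f^n$.
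The intersection of a decreasing sequence of closed balls of~$\PKber$ is a point or a closed ball, so it has only one boundary point.
Hence, the partitions~$\cP_n$ separate the points of~$J_f$.
By compactness, every open cover of~$J_f$ is refined by one of them, and together they generate the \textsc{Borel} sets.

The partition~$\cP_{n + k - 1}$ refines $\bigvee_{i = 0}^{n - 1} f^{-i}\cP_k$.
Therefore, with~$H_n$ denoting the entropy of~$\cP_n$ for~$\rho_f$,
\[
\htop(f) \le \liminf_{n \to +\infty} \frac{1}{n} \log N_n
\quad \text{and} \quad
\hmet(f) \le \liminf_{n \to +\infty} \frac{1}{n} H_n.
\]
On the other hand, $\bigvee_{i = 0}^{k - 1} f^{-in}\cP_n$ has~$N_n^k$ nonempty elements, so $n\htop(f) \ge \log N_n$.
For~$B$ of level~$n$ and a \textsc{Borel} subset~$A$ of~$J_f$, the relation $f^*\rho_f = d\rho_f$ gives
\[
\rho_f(\mathsf{B} \cap f^{-n}(A)) = d^{-n} d(B) \rho_f(A).
\]
So $\rho_f(\mathsf{B}) = d(B)/d^n$ and the partitions~$f^{-in}\cP_n$, for $i \ge 0$, are independent.
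This yields $n\hmet(f) \ge H_n$, and both formulas follow.
\end{proof}

Let $q > q' \ge 1$ be powers of~$p$ and let~$\mu$ be in~$[0, +\infty]$.
A polynomial~$F$ is a \emph{model with parameters~$(q, q', \mu)$} if
\begin{equation}
\label{eq:model}
F(u) = \gamma \left( u^q + \varepsilon H(u^{q'}) \right) + \varpi E(u),
\end{equation}
where $v(\gamma) = 0$, $v(\varepsilon) = \mu$, $H(y) \in y + y^2\fm[y]$, and $E \in \cO[u]$.
Its \emph{threshold} is $q\mu/(q - q')$.
A model maps~$\cO$ onto itself with degree~$q$.

\begin{lemm}
\label{l:threshold}
Let~$F$ be a model with parameters~$(q, q', \mu)$ and let $B \subseteq \cO$ be a ball of depth~$t$.
Suppose that $t < 1$, or that $q' = 1$ and $\mu < 1$.
\begin{enumerate}
\item
If~$t$ is at most the threshold, then~$B$ has exactly one preimage in~$\cO$.
It has depth~$t/q$ and degree~$q$.
\item
If~$t$ exceeds the threshold, then~$B$ has exactly~$q/q'$ preimages in~$\cO$.
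Each has depth $(t - \mu)/q'$ and degree~$q'$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let~$u$ in~$\cO$ be such that~$F(u)$ is in~$B$.
Since~$p$ is in~$\varpi\cO$,
\[
F(u + x) - F(u) \equiv \gamma \Big( x^q + \varepsilon \sum_{k \ge 1} c_k x^{kq'} \Big) \mod \varpi x\cO[x],
\]
where~$c_1$ is a unit and~$c_k$ is in~$\fm$ for $k \ge 2$.
Let $s \ge 0$ be the solution of $\min\{qs, \mu + q's\} = t$.
The hypotheses imply $t < 1 + s$, so the terms in~$\varpi x\cO[x]$ do not affect the minimum~\eqref{eq:image}.
Hence, $F$ maps~$B(u, s)$ onto~$B$.
The degree is~$q$ if $qs \le \mu + q's$, which amounts to~$t$ being at most the threshold, and it is~$q'$ otherwise.
The number of preimages follows because~$F$ has degree~$q$ on~$\cO$.
\end{proof}

For the second kind of local model, the depth of a preimage depends on the position of the ball as well as on its depth.
Put
\[
t_* \df \frac{1}{Q - 1}, \quad \kappa \df \frac{1}{Q + 1}, \quad \text{and} \quad j \df Q^4 - \ell = (Q - 1)(Q^2 + 1).
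\]
Then $a + t_* = Q^5 t_*$ and $j + \kappa = \kappa Q^4$.
For a ball $B = B(z, t)$ not containing~$0$, the numbers
\[
\sigma(B) \df t_* - v(z)
\quad \text{and} \quad
\xi(B) \df t - v(z) - \kappa\sigma(B)
\]
do not depend on the center~$z$, and
\begin{equation}
\label{eq:depth}
t = t_* + \xi(B) - (1 - \kappa)\sigma(B).
\end{equation}

\begin{lemm}
\label{l:position}
Let~$f$ be a polynomial such that, in a chart $u \mapsto \lambda u$ of~$B(0, a/Q^5)$,
\begin{equation}
\label{eq:position-model}
f(\lambda u) = \gamma \left( u^{Q^5} + \varepsilon u^{Q\ell} \right) + \varpi E(u),
\end{equation}
with $v(\gamma) = 0$, $v(\varepsilon) = jt_*/Q^4$, and $E \in \cO[u]$.
Let $B \subseteq \cO \setminus \{0\}$ be a ball of depth less than~$1$ satisfying $\sigma(B) > 0$ and $\xi(B) > 0$.
Then~$B$ has exactly~$Q^4$ preimages in~$B(0, a/Q^5)$.
Each of them, say~$B'$, avoids~$0$ and satisfies
\[
\sigma(B') = Q^{-5}\sigma(B)
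\quad \text{and} \quad
\xi(B') = Q^{-1}\xi(B).
\]
\end{lemm}

\begin{proof}
Write $F(u) \df f(\lambda u)$, $B = B(z, t)$, $\sigma \df \sigma(B)$, and $\xi \df \xi(B)$.
Let~$u$ in~$\cO$ be such that~$F(u)$ is in~$B$, so $v(F(u)) = v(z) < t_* < 1$.
If $v(u) \ge t_*/Q^5$, then every term in~\eqref{eq:position-model} has valuation at least~$t_*$, which is impossible.
So $v(u) < t_*/Q^5$.
In that range~$u^{Q^5}$ has smaller valuation than~$\varepsilon u^{Q\ell}$, and therefore
\[
Q^5 v(u) = v(z)
\quad \text{and} \quad
v(\varepsilon u^{Q\ell}) = v(z) + j\sigma/Q^4.
\]

Put $h \df \xi/Q + \kappa\sigma/Q^5$, which is positive, and $s \df v(u) + h$.
Modulo~$\varpi x\cO[x]$,
\[
F(u + x) - F(u) \equiv \gamma \Big( x^{Q^5} + \varepsilon \sum_{k = 1}^{\ell} \binom{\ell}{k} u^{Q(\ell - k)} x^{Qk} \Big).
\]
Since~$\ell$ is prime to~$p$, the contribution to~\eqref{eq:image} of the term $k = 1$ is
\[
v(z) + j\sigma/Q^4 + Qh = v(z) + \kappa\sigma + \xi = t.
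\]
The terms with $k \ge 2$ contribute more, because $h > 0$.
The term~$x^{Q^5}$ contributes $v(z) + \kappa\sigma + Q^4\xi > t$, and the omitted terms contribute at least $1 > t$.
Thus, $F$ maps~$B(u, s)$ onto~$B$ with degree~$Q$.
As~$F$ has degree~$Q^5$ on~$\cO$, there are~$Q^4$ preimages.
Finally, the image~$B'$ of~$B(u, s)$ by the chart avoids~$0$ and satisfies
\[
\sigma(B') = t_* - (a + v(z))/Q^5 = \sigma/Q^5
\quad \text{and} \quad
\xi(B') = h - \kappa\sigma/Q^5 = \xi/Q.
\qedhere
\]
\end{proof}

\section{Realization of the local models}
\label{s:realization}
The purpose of this section is to describe the pieces of level~$1$ of the polynomials in the Main Theorem.
Put
\[
\omega \df \frac{1}{Q^3 - Q}
\quad \text{and} \quad
t_\dagger \df t_* + \omega Q^{-3}.
\]
A polynomial \emph{is a model on a ball} if its composition with some chart of that ball is a model.

\begin{prop}
\label{p:realization}
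The following properties hold.
\begin{enumerate}
\item
For~$f$ in~$\cN(\Ptop)$, the set~$f^{-1}(\cO)$ is the disjoint union of the following balls, all contained in~$\cO$.
\begin{itemize}
\item[Type $0$:]
The ball~$B(0, a/Q^5)$, on which~$f$ has the form~\eqref{eq:position-model}.
\item[Type $1$:]
$p$ balls of depth~$a/Q^6$, on each of which~$f$ is a model with parameters $(Q^6, 1, +\infty)$.
\item[Type $2$:]
$Q^8$ balls of depth $a/Q^4 - 1 - Q^{-2}$, on each of which~$f$ is a model with parameters $(Q^4, Q^2, (1 - Q^{-2})t_\dagger)$, and hence with threshold~$t_\dagger$.
\end{itemize}
The balls of types~$1$ and~$2$ consist of units.
\item
For~$f$ in~$\cN(\Pmet)$, the set~$f^{-1}(\cO)$ is the disjoint union of~$2Q^2$ balls of depth~$2/Q$ contained in~$\cO$.
On~$Q^2$ of them, said to be of type~$0$, the polynomial~$f$ is a model with parameters~$(Q, 1, 0)$.
On the others, said to be of type~$1$, it is a model with parameters~$(Q, 1, 6/Q)$.
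\end{enumerate}
\end{prop}

The factors $S$, $T_0$, and~$T_1$ are treated together in~\S\ref{ss:Eisenstein}, and the proposition is proved in~\S\ref{ss:proof-realization}.

\subsection{\textsc{Eisenstein} factors}
\label{ss:Eisenstein}
Centering the balls at the roots of an \textsc{Eisenstein} polynomial gives thresholds with powers of~$p$ in their denominators.

\begin{lemm}
\label{l:Eisenstein}
Let $e$, $q$, and~$q'$ be powers of~$p$ with $e \ge p^2$ and $q > q' \ge 1$.
Let $i$, $n$, and~$n'$ be positive integers such that~$i$ is prime to~$p$, $n'$ is divisible by~$q'$, and $\max\{i, n'\} < e$.
Put
\[
U(z) \df z^e + \varpi z^i + \varpi, \quad g(z) \df U(z)^q + \varpi^n z^{n'} U(z)^{q'}, \quad \text{and} \quad \delta \df 1 + \frac{i - 1}{e}.
\]
Let~$b$ be a rational number satisfying
\[
q \left( b - \frac{i + 1}{e} \right) \ge 1
\quad \text{and} \quad
\mu \df n + \frac{n'}{e} - (q - q')(b + \delta) \ge 0.
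\]
Then~$U$ has~$e$ distinct roots, and the balls of depth~$b$ centered at them are pairwise disjoint and contained in~$\fm$.
On each of these balls, $g$ is the product of a constant of valuation~$q(b + \delta)$ and a model with parameters~$(q, q', \mu)$.
\end{lemm}

\begin{proof}
By the \textsc{Newton} polygon, every root~$\alpha$ of~$U$ has valuation~$1/e$.
Since $v(e) \ge 2 > \delta$, the number $U'(\alpha) = e\alpha^{e - 1} + i\varpi\alpha^{i - 1}$ has valuation~$\delta$.
So the roots are simple.
The $e - 1$ numbers~$v(\alpha - \alpha')$, with~$\alpha'$ another root, are at least~$1/e$ and add up to~$\delta$.
Each of them is therefore at most $\delta - (e - 2)/e = (i + 1)/e$, which is less than~$b$.
This proves the first assertion.

Let~$\lambda$ have valuation~$b$, and put $\lambda_1 \df U'(\alpha)\lambda$, so that $v(\lambda_1) = b + \delta$.
Then
\[
U(\alpha + \lambda u) = \lambda_1 u \prod_{\alpha' \neq \alpha} \left( 1 + \frac{\lambda u}{\alpha - \alpha'} \right).
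\]
Each~$\lambda/(\alpha - \alpha')$ has valuation at least~$1/q$, so the $q$-th power of the product is congruent to~$1$ modulo~$\varpi\cO[u]$.
Since~$\lambda/\alpha$ is in~$\fm$, there is~$H_0$ in $u + u^2\fm[u]$ such that
\[
(\alpha + \lambda u)^{n'/q'} U(\alpha + \lambda u) = \alpha^{n'/q'} \lambda_1 H_0(u).
\]
Let~$H$ be obtained from~$H_0$ by raising each coefficient to the power~$q'$, so that $H_0(u)^{q'} \equiv H(u^{q'})$ modulo~$\varpi\cO[u]$.
The number $\varepsilon \df \varpi^n \alpha^{n'} \lambda_1^{q' - q}$ has valuation~$\mu$, and
\[
\lambda_1^{-q} g(\alpha + \lambda u) \equiv u^q + \varepsilon H(u^{q'}) \mod \varpi\cO[u].
\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:realization}}
\label{ss:proof-realization}
Apart from the power of~$\varpi$, each factor in~\eqref{eq:Ptop} and~\eqref{eq:Pmet} is congruent modulo~$\varpi\cO[z]$ to~$L(z)^M$, where~$L(z)$ is $z$, $z - 1$, or $z^p - z + 1$, and~$M$ is a power of~$p$.
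The reductions of these three polynomials have simple roots and are pairwise coprime.
Consider a ball of depth $b \ge 1/M$ in~$\cO$ on which~$L$ takes unit values.
In any chart, the factor in question is congruent to a constant unit modulo~$\varpi\cO[u]$.
Multiplying by such a polynomial preserves the forms~\eqref{eq:model} and~\eqref{eq:position-model}, and so does adding an element of~$\varpi\cO[u]$.
In item~$1$, all the exponents~$M$ are at least~$Q^5$ and all the listed depths exceed~$Q^{-2}$.
In item~$2$, $M = Q^3$ and the depth is~$2/Q$.
It is thus enough to examine, on each ball, the one factor that vanishes there.

\partn{1}
For $v(\lambda) = a/Q^5$, the value of the first factor of~\eqref{eq:Ptop} at~$\lambda u$ is $\lambda^{Q^5}(u^{Q^5} + \varepsilon u^{Q\ell})$, where $\varepsilon \df \varpi^{Q^3 + Q}\lambda^{-Qj}$.
Since $Q^3 + Q = Qjt_*$,
\[
v(\lambda^{Q^5}) = a
\quad \text{and} \quad
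v(\varepsilon) = Qj(t_* - a/Q^5) = jt_*/Q^4.
\]
This gives the ball of type~$0$.

Let~$c$ be one of the~$p$ roots of $L(z) \df z^p - z + 1$, and let $v(\lambda) = a/Q^6$.
Then~$L'(c)$ is a unit and $L(c + \lambda u)$ is in $L'(c)\lambda u(1 + \lambda\cO[u])$.
So $L(c + \lambda u)^{Q^6}$ is a constant of valuation~$a$ times an element of $u^{Q^6} + \varpi\cO[u]$.
This gives the balls of type~$1$.

For type~$2$, apply Lemma~\ref{l:Eisenstein} to~$S$, with
\[
e = Q^8, \quad i = Q^6 + 1, \quad q = Q^4, \quad q' = Q^2, \quad n = Q^4 + Q^3, \quad n' = Q^2,
\]
and $b = a/Q^4 - 1 - Q^{-2} = Q^{-1} + Q^{-3} + Q^{-4}$.
Here $\delta = 1 + Q^{-2}$, so $q(b + \delta) = a$, and $b - (i + 1)/e \ge Q^{-1} - Q^{-2} \ge 1/q$.
Moreover,
\[
(1 - Q^{-2})(a + t_\dagger) = (1 - Q^{-2})(Q^5 t_* + \omega Q^{-3}) = Q^4 + Q^3 + Q^{-6} = n + n'/e,
\]
so $\mu = (1 - Q^{-2})t_\dagger$.
Translating by~$1$ gives the balls of type~$2$.

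The balls just found are pairwise disjoint, and~$f$ maps each onto~$\cO$.
Their degrees add up to $Q^5 + pQ^6 + Q^{12} = \deg f$, so they exhaust~$f^{-1}(\cO)$.

\partn{2}
Apply Lemma~\ref{l:Eisenstein} to~$T_0$ and~$T_1$, with $e = Q^2$, $i = 1$, $q = Q$, $q' = 1$, and $b = 2/Q$.
Here $\delta = 1$,
\[
q(b + \delta) = Q + 2, \quad q(b - 2/e) = 2 - 2/Q \ge 1, \quad \text{and} \quad (q - q')(b + \delta) = Q + 1 - 2/Q.
\]
The number $n + n'/e$ is $Q + 1 - 2/Q$ for~$T_0$ and $Q + 1 + 4/Q$ for~$T_1$.
So~$\mu$ is~$0$ and~$6/Q$, respectively.
The degrees add up to $2Q^3 = \deg f$, which completes the proof.
\qed

\section{Computing the entropies}
\label{s:computing}
The proof of the Main Theorem now reduces to following the depths of the pieces.
For~$f$ in~$\cN(\Ptop)$ or~$\cN(\Pmet)$, the \emph{itinerary} of a piece~$B$ of level $n \ge 1$ is the word $\theta_0 \ldots \theta_{n - 1}$, where~$\theta_i$ is the type of the piece of level~$1$ containing~$f^i(B)$.
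The \emph{type of~$B$} is~$\theta_0$.

Fix~$f$ in~$\cN(\Ptop)$.
Call a piece \emph{admissible} if its itinerary ends with~$2$.
In that case, its \emph{head} is the possibly empty word in~$\{0, 1\}$ preceding the first occurrence of~$2$.
For a ball~$B$ of depth~$t$, put
\[
\eta(B) \df (t - t_*)/\omega,
\]
so the threshold~$t_\dagger$ corresponds to $\eta = Q^{-3}$.
For the integers $n \ge 3$, define sets~$\cU_n$ of finite words in~$\{0, 1\}$ by recursion on the length of the word:
\begin{equation}
\label{eq:U}
\cU_n \df \{ 0^m : 1 \le m \le n + 1 \} \sqcup \{ 0^m 1\bw : 1 \le m \le n - 1 \} \sqcup \{ 0^n 1\bw : \bw \in \cU_{4n - 8} \}.
\end{equation}
Here~$0^m$ is a block of~$m$ zeros, and in the middle set~$\bw$ is an arbitrary word in~$\{0, 1\}$.

\begin{prop}
\label{p:comparison}
Every admissible piece~$B$ has depth less than~$1$ and the following properties.
\begin{enumerate}
\item
For each $n \ge 3$, the inequality $\eta(B) > Q^{-n}$ holds if and only if the head of~$B$ is in~$\cU_n$.
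\item
The piece~$B$ has~$Q^4$ preimages of type~$0$ and~$p$ of type~$1$.
It has~$Q^{10}$ preimages of type~$2$ if its head is in~$\cU_3$, and~$Q^8$ otherwise.
\end{enumerate}
\end{prop}

This is proved in~\S\ref{ss:proof-comparison}, and the Main Theorem in~\S\ref{ss:proof-main}.

\subsection{Proof of Proposition~\ref{p:comparison}}
\label{ss:proof-comparison}
The next lemma gives the depths along an itinerary.

\begin{lemm}
\label{l:depths}
Every admissible piece~$B$ satisfies
\begin{equation}
\label{eq:range}
-Q^2 - Q \le \eta(B) \le Q,
\end{equation}
and the following properties.
\begin{enumerate}
\item
If~$B$ is of type~$1$, then $\eta(B) + Q^2 = 1 + Q^{-6}\eta(f(B))$, and this number is within~$Q^{-3}$ of~$1$.
\item
If~$B$ is of type~$2$, then $Q^2 - Q \le \eta(B) + Q^2 \le Q^2 - Q + 1$.
\item
Suppose the itinerary of~$B$ starts with exactly $m \ge 0$ zeros, and put $y \df \eta(f^m(B)) + Q^2$.
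Then~$B$ avoids~$0$,
\[
\sigma(B) = Q^{-5m}t_* > 0, \quad \xi(B) = Q^{-m}\omega y > 0, \quad \text{and} \quad \eta(B) = Q^{-m}y - Q^{2 - 5m}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Note that $t_*/\omega = Q^2 + Q$ and $(1 - \kappa)t_*/\omega = Q^2$.
In particular, $\cO$ satisfies~\eqref{eq:range}.
A ball satisfying~\eqref{eq:range} has depth at most $t_* + \omega Q < 1$.
The proof is by induction on the level of~$B$.
The ball~$f(B)$ is either admissible, or it is~$\cO$ and~$B$ is of type~$2$.
So~$f(B)$ satisfies~\eqref{eq:range}.
Let~$t$ be its depth and put $\eta \df \eta(f(B))$, so that $a + t = Q^5t_* + \omega\eta$.

\partn{1}
By Proposition~\ref{p:realization} and Lemma~\ref{l:threshold}, the depth of~$B$ is $(a + t)/Q^6 = t_*/Q + \omega\eta/Q^6$.
Thus, $\eta(B) = 1 - Q^2 + Q^{-6}\eta$.
The bound follows from $Q^2 + Q \le Q^3$, and it implies~\eqref{eq:range}.

\partn{2}
If $\eta \le Q^{-3}$, then by the same two results the depth of~$B$ is
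\[
(a + t)/Q^4 - 1 - Q^{-2} = t_* - Q^{-2} + \omega\eta/Q^4,
\]
so $\eta(B) = -Q + Q^{-1} + Q^{-4}\eta$.
Beyond the threshold, the depth of~$B$ continues from its value at $\eta = Q^{-3}$ with slope~$Q^{-2}$.
That is, $\eta(B) = -Q + Q^{-1} + Q^{-7} + Q^{-2}(\eta - Q^{-3})$.
In both cases, \eqref{eq:range} for~$f(B)$ gives $-Q \le \eta(B) \le -Q + 1$.

\partn{3}
If $m = 0$, then~$B$ consists of units, so $\sigma(B) = t_*$ and $\xi(B) = \omega y$ by~\eqref{eq:depth}.
Items~$1$ and~$2$ show $0 < y < Q^2$.
If $m \ge 1$, then the induction hypothesis allows Lemma~\ref{l:position} to be applied to~$f(B)$.
This gives the formulas for~$\sigma(B)$ and~$\xi(B)$, and the one for~$\eta(B)$ follows from~\eqref{eq:depth}.
In this case $-Q^{-3} \le \eta(B) \le Q$, so~\eqref{eq:range} holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comparison}]
The bound on the depth follows from~\eqref{eq:range}.

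\partn{1}
Argue by induction on the length of the head of~$B$, for all $n \ge 3$ simultaneously.
With~$m$ and~$y$ as in Lemma~\ref{l:depths}(3), the inequality $\eta(B) > Q^{-n}$ is equivalent to
\begin{equation}
\label{eq:test}
y > Q^{m - n} + Q^{2 - 4m}.
\end{equation}
If $m = 0$, then~\eqref{eq:test} fails because $y < Q^2$, and the head is not in~$\cU_n$.
Assume $m \ge 1$, so that $0 < Q^{2 - 4m} \le Q^{-2}$.

Suppose~$f^m(B)$ is of type~$2$, so the head is~$0^m$.
Then $Q + Q^{-2} < y < Q^2$ by Lemma~\ref{l:depths}(2).
Thus, \eqref{eq:test} holds precisely when $m \le n + 1$.

Suppose~$f^m(B)$ is of type~$1$, so the head is $0^m 1\bw$, where~$\bw$ is the head of~$f^{m + 1}(B)$.
By Lemma~\ref{l:depths}(1), the number~$y$ is within~$Q^{-3}$ of~$1$.
So~\eqref{eq:test} holds if $m \le n - 1$ and fails if $m \ge n + 1$.
If $m = n$, it reads
\[
1 + Q^{-6}\eta(f^{n + 1}(B)) > 1 + Q^{2 - 4n},
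\quad \text{that is,} \quad
\eta(f^{n + 1}(B)) > Q^{-(4n - 8)}.
\]
Since $4n - 8 \ge 3$, the induction hypothesis shows that this is equivalent to $\bw \in \cU_{4n - 8}$.
In each case, the outcome agrees with~\eqref{eq:U}.

\partn{2}
The count for type~$0$ follows from Lemmas~\ref{l:position} and~\ref{l:depths}(3).
The other two follow from Proposition~\ref{p:realization}, Lemma~\ref{l:threshold}, and item~$1$ with $n = 3$.
\end{proof}

The case $m = n$ is where the cancellation occurs.
Along the itinerary
\[
0^3\, 1\, 0^4\, 1\, 0^8\, 1\, 0^{24}\, 1 \ldots,
\]
the term~$-Q^{2 - 5m}$ produced by each block of zeros offsets the leading term produced by the next.
The limit depth of this aperiodic itinerary is then exactly the rational number~$t_\dagger$.

\subsection{Proof of the Main Theorem}
\label{ss:proof-main}
\hfill

\partn{1}
Let~$f$ be in~$\cN(\Ptop)$.
Fix a piece~$B_*$ of level~$1$ and type~$2$, and let~$A_n$ be the number of preimages of~$B_*$ by~$f^n$.
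These preimages are admissible pieces of level $n + 1$, and every piece of level~$n$ contains at least one of them.
This has two consequences.
First, every piece has depth less than~$1$.
So each point of~$K$ with bounded orbit is interior to the filled \textsc{Julia} set, and~$J_f$ is disjoint from~$K$.
Second, $N_n \le A_n \le N_{n + 1}$.
By Lemma~\ref{l:entropy}, the radius of convergence of $\sum_n A_n x^n$ is $\exp(-\htop(f))$.

Let~$x$ be in $(0, 1/(Q^4 + p))$ and use the notation~\eqref{eq:XYG}.
Give the letter~$0$ weight~$X$, the letter~$1$ weight~$Y$, and a word in~$\{0, 1\}$ the product of the weights of its letters.
The total weight of all the words is~$G$.
Let~$\Delta_n$ be the total weight of~$\cU_n$.
By~\eqref{eq:U} and the identity $1 + YG = (1 - X)G$,
\begin{align*}
\Delta_n
& = \frac{X - X^{n + 2}}{1 - X} + YG \, \frac{X - X^n}{1 - X} + YX^n\Delta_{4n - 8}
\\ & = XG - X^n \, \frac{X^2 + YG}{1 - X} + YX^n\Delta_{4n - 8}.
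\end{align*}
Equivalently,
\begin{equation}
\label{eq:recursion}
XG - \Delta_n = CX^n + YX^n(XG - \Delta_{4n - 8}).
\end{equation}
The sequence $n_k \df (4^k + 8)/3$ satisfies $n_0 = 3$, $n_{k + 1} = 4n_k - 8$, and
\[
n_0 + \cdots + n_k = (4^{k + 1} + 24k + 23)/9.
\]
Since $0 \le \Delta_n \le G$ for every~$n$, iterating~\eqref{eq:recursion} gives $XG - \Delta_3 = C\Lambda$.
Hence,
\[
\Psi(x) = Q^8 x \left( G + (Q^2 - 1)\Delta_3 \right).
\]
So~$\Psi$ is given by a power series with nonnegative coefficients and no constant term.
It is continuous and strictly increasing on $(0, 1/(Q^4 + p))$, and it tends to~$+\infty$ at the right endpoint, because~$G$ does.
This proves that~$x_0$ exists and is unique.

The itinerary of an iterated preimage of~$B_*$ can be written uniquely as
\[
\bw_0\, 2\, \bw_1\, 2 \ldots 2\, \bw_r\, 2,
\]
with $r \ge 0$ and words $\bw_0, \ldots, \bw_r$ in~$\{0, 1\}$.
By Proposition~\ref{p:comparison}(2), the number of iterated preimages of~$B_*$ with this itinerary is a product.
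It has a factor~$Q^4$ for each letter~$0$ and a factor~$p$ for each letter~$1$.
For each~$i$ in~$\{1, \ldots, r\}$, it has a factor~$Q^{10}$ if~$\bw_i$ is in~$\cU_3$, and a factor~$Q^8$ otherwise.
Summing over the itineraries yields
\[
\sum_{n = 0}^{+\infty} A_n x^n = G \sum_{r = 0}^{+\infty} \Psi(x)^r.
\]
This converges for $x < x_0$ and diverges for $x = x_0$.
Therefore, $\htop(f) = -\log x_0$.

\partn{2}
Let~$f$ be in~$\cN(\Pmet)$, so $d = 2Q^3$.
Write the depth of a piece~$B$ as $2\tau(B)/Q$.
The pieces of level~$1$ have $\tau = 1$ and degree~$Q$.
Since $6/Q < 1$, Lemma~\ref{l:threshold} applies to balls of every depth.
Together with Proposition~\ref{p:realization}(2), it gives the following rules for a preimage~$B'$ of a piece~$B$ of positive level.
\begin{itemize}
\item
If~$B'$ is of type~$0$, then $\tau(B') = \tau(B) + 1$ and~$f$ has degree~$1$ on~$B'$.
\item
If~$B'$ is of type~$1$ and $\tau(B) > 3 + \frac{3}{Q - 1}$, then $\tau(B') = \tau(B) - 2$ and~$f$ has degree~$1$ on~$B'$.
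\item
If~$B'$ is of type~$1$ and $\tau(B) \le 3 + \frac{3}{Q - 1}$, then $\tau(B') = 1 + \tau(B)/Q$ and~$f$ has degree~$Q$ on~$B'$.
\end{itemize}
In the last case, $1 \le \tau(B') \le 1 + \frac{3}{Q - 1}$.
By induction, each piece~$B$ of positive level has an associated integer $I(B) \ge 0$ such that
\[
0 \le \tau(B) - 1 - I(B) \le \frac{3}{Q - 1} < 1.
\]
Thus, $I(B') = I(B) + 1$ for type~$0$ and $I(B') = \max\{I(B) - 2, 0\}$ for type~$1$.
The degree of~$f$ on~$B'$ is~$Q$ precisely when~$B'$ is of type~$1$ and $I(B) \le 2$.

Choose a piece~$B$ of level~$n$ at random, with probability $d(B)/d^n$.
For~$k$ in~$\{1, \ldots, n\}$, put $B_k \df f^{n - k}(B)$ and $I_k \df I(B_k)$.
For any piece, the degrees of its preimages of a given type add up to~$d/2$.
So the types of $B_1, \ldots, B_n$ are independent and uniformly distributed.
It follows that $I_1 = 0$ and
\[
I_{k + 1} = \max\{I_k + Z_k, 0\},
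\]
where the~$Z_k$ are independent and take the values~$1$ and~$-2$ with equal probability.
Since~$d(B)$ is the product of the degrees of~$f$ on $B_1, \ldots, B_n$,
\begin{equation}
\label{eq:expectation}
\sum_B \frac{d(B)}{d^n} \log d(B) = \left( 1 + \frac{1}{2} \sum_{k = 1}^{n - 1} \operatorname{Prob}(I_k \le 2) \right) \log Q.
\end{equation}

The recursion for~$I_k$ is that of \textsc{Lindley}~\cite{Lin52}, and its analysis is standard.
Extend~$(Z_k)$ to an infinite independent sequence with the same law, and put $\Sigma_i \df Z_1 + \cdots + Z_i$ and $\Sigma_0 \df 0$.
Unwinding the recursion and reversing the order of the steps shows that~$I_k$ has the law of $\max_{0 \le i < k} \Sigma_i$.
So $\operatorname{Prob}(I_k \ge 3)$ converges to the probability that~$(\Sigma_i)$ ever reaches~$3$.
The number $r \df (\sqrt{5} - 1)/2$ satisfies $(r^{-1} + r^2)/2 = 1$, so~$(r^{-\Sigma_i})$ is a martingale.
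The walk moves up only by steps of size~$1$, and it tends to~$-\infty$ almost surely.
Stopping the martingale when the walk reaches~$3$ shows that this probability is $r^3 = \sqrt{5} - 2$.

Hence, $\operatorname{Prob}(I_k \le 2)$ converges to $3 - \sqrt{5}$.
By~\eqref{eq:expectation} and Lemma~\ref{l:entropy},
\[
\hmet(f) = \log(2Q^3) - \frac{3 - \sqrt{5}}{2} \log Q = \log 2 + \frac{3 + \sqrt{5}}{2} \log Q,
\]
which is item~$2$.
\qed

\begin{thebibliography}{HNW25}

\bibitem[Baj+17]{Baj17}
D.~Bajpai, R.~L. Benedetto, R.~Chen, E.~Kim, O.~Marschall, D.~Onul, and Y.~Xiao.
Non-archimedean connected Julia sets with branching.
\emph{Ergodic Theory Dynam. Systems}, 37:59--78, 2017.

\bibitem[Bak75]{Bak75}
A.~Baker.
\emph{Transcendental number theory}.
Cambridge University Press, 1975.

\bibitem[BR10]{BR10}
M.~Baker and R.~Rumely.
\emph{Potential theory and dynamics on the Berkovich projective line}.
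Mathematical Surveys and Monographs 159. American Mathematical Society, 2010.

\bibitem[BDJ20]{BDJ20}
J.~P. Bell, J.~Diller, and M.~Jonsson.
A transcendental dynamical degree.
\emph{Acta Math.}, 225:193--225, 2020.

\bibitem[Ben02]{Ben02}
R.~L. Benedetto.
Examples of wandering domains in $p$-adic polynomial dynamics.
\emph{C. R. Math. Acad. Sci. Paris}, 335:615--620, 2002.

\bibitem[Ben19]{Ben19}
R.~L. Benedetto.
\emph{Dynamics in one non-archimedean variable}.
Graduate Studies in Mathematics 198. American Mathematical Society, 2019.

\bibitem[DR25]{DR25}
J.~Diller and R.~Roeder.
Energy, equilibrium measure and entropy for toric surface maps.
arXiv:2509.04278, 2025.

\bibitem[FRL10]{FRL10}
C.~Favre and J.~Rivera-Letelier.
Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique.
\emph{Proc. Lond. Math. Soc. (3)}, 100:116--154, 2010.

\bibitem[FRL25]{FRL25}
C.~Favre and J.~Rivera-Letelier.
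Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne.
arXiv:2504.20280, 2025.

\bibitem[FTX22]{FTX22}
C.~Favre, T.~T. Truong, and J.~Xie.
Topological entropy of a rational map over a complete metrized field.
arXiv:2208.00668, 2022.

\bibitem[Gro03]{Gro03}
M.~Gromov.
On the entropy of holomorphic maps.
\emph{Enseign. Math. (2)}, 49:217--235, 2003.

\bibitem[HNW25]{HNW25}
L.-C. Hsia, H.~Nie, and C.~Wu.
Zeta function and entropy for non-archimedean subhyperbolic dynamics.
arXiv:2503.10018, 2025.

\bibitem[Lin52]{Lin52}
D.~V. Lindley.
The theory of queues with a single server.
\emph{Proc. Cambridge Philos. Soc.}, 48:277--289, 1952.

\bibitem[Lyu83]{Lyu83}
M.~Lyubich.
Entropy properties of rational endomorphisms of the Riemann sphere.
\emph{Ergodic Theory Dynam. Systems}, 3:351--385, 1983.

\bibitem[Mah29]{Mah29}
K.~Mahler.
Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen.
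\emph{Math. Ann.}, 101:342--366, 1929.

\bibitem[MT88]{MT88}
J.~Milnor and W.~Thurston.
On iterated maps of the interval.
In \emph{Dynamical systems}, Lecture Notes in Mathematics 1342, pages 465--563. Springer, 1988.

\bibitem[Nis96]{Nis96}
K.~Nishioka.
\emph{Mahler functions and transcendence}.
Lecture Notes in Mathematics 1631. Springer, 1996.

\bibitem[Riv25]{Riv25}
J.~Rivera-Letelier.
Irrational Fatou components in non-Archimedean dynamics.
arXiv preprint, May 2025.

\end{thebibliography}

\end{document}
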